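\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\init}{\mathit{init}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\supp}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof that Finding Cut-Offs is Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Petri net with markings $M$ and $M'$ admits a cut-off if $nM'$ is reachable from $nM$ for all sufficiently large $n$. Balasubramanian, Esparza and Raskin showed that this property can be decided in polynomial time, and so settled the complexity of the cut-off problem for leaderless rendez-vous protocols. Their proof relies on the theory of continuous Petri nets and passes through three successive constructions of runs. We give a direct proof, with a single construction that works for every large $n$. It rests on two short counting arguments and assumes no result about Petri nets. The only imported facts are that linear inequalities over the rationals, and linear equations over the integers, can be solved in polynomial time. The proof covers arbitrary nets with numbers in binary, and gives an explicit cut-off of at most exponential value.

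\medskip
\noindent\emph{Keywords:} Petri nets, rendez-vous protocols, cut-offs, marking equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Parameterized verification studies systems that should work whatever the number of their agents. In a \emph{rendez-vous protocol}~\cite{GS92} the agents are anonymous copies of one finite automaton, and a step is a handshake between two of them. Horn and Sangnier~\cite{HS20} asked how to decide whether such a protocol has a \emph{cut-off}: a number $B$ such that every population of at least $B$ agents can move, in its entirety, from the initial to the final state. For protocols without a leader they gave an \textsf{EXPSPACE} algorithm.

Balasubramanian, Esparza and Raskin~\cite{BER23} showed that the leaderless problem is in fact \textsf{P}-complete. Their main theorem is more general. Given any Petri net and markings $M,M'$, one can decide in polynomial time whether $nM'$ is reachable from $nM$ for all large $n$. Moreover, if this is so, then there is a cut-off of at most exponential value. The result has recently been applied to networks with shared counters~\cite{RS26}.

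The proof in~\cite{BER23} is, to our knowledge, the only one in the literature. It starts from a run in the \emph{continuous} semantics, where transitions fire in fractions. A Scaling Lemma turns this run into an ordinary run for one value of $n$. An Insertion Lemma then splices an integer solution of the marking equation into many copies of that run, which gives runs for two consecutive values of $n$. Finally, a lemma of Horn and Sangnier combines these into runs for all large $n$. The algorithm calls the procedure of Fraca and Haddad~\cite{FH15} for continuous reachability, whose correctness is a theorem in its own right.

In this paper we obtain the same theorem, with the bound on the cut-off, without any of these steps (Table~\ref{tab:compare}). Given a large $n$, we first write down how often each transition is to fire, and then put the firings in order. Two lemmas provide the order. The Filling Lemma spends a bounded number of firings, at each end of the run, to put a reserve of tokens on all relevant places. The Interleaving Lemma executes the remaining firings, each transition at a constant rate. The point is that the reserve it needs depends only on the net, and not on the firings to be executed. So these firings need not be the repetition of a shorter sequence. No divisibility condition on $n$ arises, and nothing has to be inserted afterwards to remove one.

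\begin{table}[t]
\centering\small
\begin{tabular}{p{4.0cm}p{5.8cm}p{3.5cm}}
\toprule
\textbf{Task} & \textbf{Proof of \cite{BER23}} & \textbf{This paper}\\
\midrule
Building a run & Scaling Lemma, with four auxiliary results (for one $n$) & Lemmas~\ref{lem:fill} and~\ref{lem:inter} (for all large $n$)\\
Two consecutive values & Insertion Lemma & not needed\\
From two values to all & refinement of a lemma of \cite{HS20} & not needed\\
Finding the transitions & imported from \cite{FH15} & proved in Section~\ref{sec:algo}\\
Bounding the cut-off & uses a formula for continuous reachability \cite{BFHH17} & read off from \eqref{eq:B}\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs. Both also use polynomial time solvers for linear systems.}
\label{tab:compare}
\end{table}

Several of the ideas come from earlier work. The three tests of Definition~\ref{def:stable}, and the loop that discards transitions failing them, are a discrete reading of the conditions and the algorithm of Fraca and Haddad~\cite{FH15}. Adding a test for an integer solution is the idea of~\cite{BER23}, and the Filling Lemma is a variant of their Lemma~4.3. Runs that fill places, follow a solution of the marking equation and empty the places again appear in both papers, and already in Kosaraju's reachability algorithm~\cite{Kos82}. Reordering a run to keep it near a straight line is also a known technique, usually based on the Steinitz lemma~\cite{BMO22,Ler22,AHPZ25}. The elementary order that we use instead is Adams's method of apportionment~\cite{BY82}. Our contribution is the observation that applying this technique once, to a vector that already contains the integer solution, makes the rest of the machinery unnecessary.

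Section~\ref{sec:prelim} fixes notation and states the theorem. Section~\ref{sec:lemmas} proves the two lemmas. Section~\ref{sec:general} derives a characterization of cut-offs and the algorithm, and recalls the matching lower bound. The separate results of~\cite{BER23} on symmetric protocols and on bounded loss are not treated here.

\section{Preliminaries}\label{sec:prelim}

The \emph{support} $\supp{v}$ of a vector $v$ is the set of indices of its nonzero entries, and $\norm{v}$ is the largest absolute value of an entry. All numbers in the input of an algorithm are written in binary. We use two classical facts.
\begin{description}
\item[(LP)] Given a system of linear equations and non-strict inequalities with integer coefficients, one can find a rational solution, or report that there is none, in polynomial time \cite{Kha79}, \cite[Chapter~13]{Sch86}.
\item[(Z)] Given a system of linear equations with integer coefficients, one can find a solution over $\Z$, or report that there is none, in polynomial time \cite{KB79}, \cite[Chapter~5]{Sch86}.
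\end{description}

\subsection{Rendez-vous protocols}

A \emph{rendez-vous protocol} consists of a finite set of states, two distinguished states $\init$ and $\fin$, a finite set of messages, and a set of rules of the forms $(p,!a,p')$ and $(q,?a,q')$, where $a$ is a message and $p,p',q,q'$ are states. A configuration is a multiset of states, with one element for each agent. A step chooses rules $(p,!a,p')$ and $(q,?a,q')$ with the same message, and moves one agent from $p$ to $p'$ and another from $q$ to $q'$. A number $B$ is a \emph{cut-off} if, for every $n\ge B$, some sequence of steps takes $n$ agents in $\init$ to $n$ agents in $\fin$.

\subsection{Petri nets}

A \emph{Petri net} $\net=(P,T,\Pre,\Post)$ has finite sets $P$ of places and $T$ of transitions, and matrices $\Pre,\Post\in\N^{P\times T}$. We write $A=\Post-\Pre$, and we let $w$ be the least positive integer that bounds all entries of $\Pre$ and $\Post$. The sets $\pre{t}$ and $\post{t}$ of \emph{input} and \emph{output places} of a transition $t$ are the supports of column $t$ of $\Pre$ and of $\Post$. For $U\subseteq T$, the sets $\pre{U}$ and $\post{U}$ are the corresponding unions.

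A \emph{marking} is a vector $L\in\N^P$; it has $L(p)$ \emph{tokens} on place $p$. If $L(p)\ge\Pre[p,t]$ for all $p$, then $t$ can \emph{fire} at $L$, and doing so adds column $t$ of $A$ to $L$. We write $L\xrightarrow{\sigma}L'$, and speak of a \emph{run}, if the transitions of $\sigma\in T^*$ can fire in turn from $L$ and lead to $L'$. We write $L\xrightarrow{*}L'$ if there is such a $\sigma$. The \emph{Parikh image} $\vec\sigma\in\N^T$ counts the occurrences of each transition in $\sigma$. Every run satisfies the \emph{marking equation} $L'=L+A\vec\sigma$.

The \emph{reverse net} is obtained by exchanging $\Pre$ and $\Post$. Its runs are exactly the runs of $\net$ read backwards.

\subsection{From protocols to Petri nets}

A \emph{Petri net system} $(\net,M,M')$ is a net with two markings. A number $B$ is a \emph{cut-off} of the system if $nM\xrightarrow{*}nM'$ for all $n\ge B$. The \emph{cut-off problem} asks whether a given system, or a given protocol, admits a cut-off.

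Protocols are a special case of systems. Take the states as places. For each pair of rules $(p,!a,p')$, $(q,?a,q')$, create a transition that consumes the multiset $\{p,q\}$ and produces the multiset $\{p',q'\}$. Let $M$ be one token on $\init$ and $M'$ one token on $\fin$. Steps of the protocol are then firings of the net, so the two have the same cut-offs. The translation needs only logarithmic space.

We can now state the theorem of~\cite{BER23} that we are going to prove.

\begin{thm}\label{thm:main}
There is a polynomial time algorithm that decides whether a Petri net system admits a cut-off, and if so computes one. In particular, a system of size $s$ that admits a cut-off admits one of value $2^{s^{O(1)}}$. The same holds for rendez-vous protocols.
\end{thm}

\section{The Filling and Interleaving lemmas}\label{sec:lemmas}

\subsection{The Filling Lemma}

A sequence of transitions $t_1\cdots t_m$ is a \emph{chain from $M$} if
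\[
\pre{t_i}\ \subseteq\ \supp{M}\cup\post{t_1}\cup\dots\cup\post{t_{i-1}}\qquad\text{for } 1\le i\le m .
\]
Every sequence that can fire from a multiple of $M$ is a chain from $M$, because a token must be present initially or be produced before it is consumed. Conversely, a chain can be fired from a large multiple of $M$ if each transition is repeated much more often than the next one.

\begin{lem}[\textbf{Filling Lemma}]\label{lem:fill}
Let $U$ be a set of $m\ge1$ transitions, each of which occurs in some chain from $M$ that belongs to $U^*$. Let $c=wm(w+1)^m$. For every $n\ge c$ there is a run $nM\xrightarrow{\sigma}L$ such that $\sigma\in U^*$, $\norm{\vec\sigma}\le c$, and $L$ has at least $wm$ tokens on every place of $\pre{U}\cup\post{U}$.
\end{lem}

\begin{proof}
Concatenate one such chain for each transition of $U$, and keep only the first occurrence of each transition. This gives a chain $t_1\cdots t_m$ from $M$ that lists $U$. For $0\le i\le m$ put
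\[
c_i=wm(w+1)^{m-i},\qquad S_i=\supp{M}\cup\post{t_1}\cup\dots\cup\post{t_i}.
\]
We show by induction on $i$ that $t_1^{c_1}\cdots t_i^{c_i}$ can fire from $nM$ and leaves at least $c_i$ tokens on every place of $S_i$.

For $i=0$ this holds because $n\ge c=c_0$. For $i\ge1$, every place of $S_{i-1}$ starts with at least $c_{i-1}=wc_i+c_i$ tokens. The block $t_i^{c_i}$ consumes only from these places, and at most $wc_i$ tokens from each. So it can fire, and it leaves at least $c_i$ tokens on each of them. A place of $S_i\setminus S_{i-1}$ receives at least $c_i$ tokens and loses none.

Take $\sigma=t_1^{c_1}\cdots t_m^{c_m}$. The lemma follows, since $\pre{U}\cup\post{U}\subseteq S_m$ and $c_m=wm$.
\end{proof}

\subsection{The Interleaving Lemma}

Between two markings that hold such a reserve, the marking equation is sufficient for reachability. Intuitively, if every transition fires at a constant rate, then the marking follows the segment between the two markings, and the reserve absorbs the rounding error.

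\begin{lem}[\textbf{Interleaving Lemma}]\label{lem:inter}
Let $U$ be a set of $m$ transitions, and let $L,L'$ be markings with at least $wm$ tokens on every place of $\pre{U}$. If $L'=L+Av$ for some $v\in\N^T$ with $\supp{v}\subseteq U$, then there is a run from $L$ to $L'$ with Parikh image $v$.
\end{lem}

\begin{proof}
Take $v(s)$ occurrences of each transition $s\in\supp{v}$, and give them the dates
\[
0,\ \frac{1}{v(s)},\ \dots,\ \frac{v(s)-1}{v(s)} .
\]
Sort all occurrences by date, breaking ties arbitrarily. It suffices to show that they can fire from $L$ in this order.

Consider an occurrence of $t$ with date $\lambda\in[0,1)$. Assume that the occurrences before it have fired, and let $u$ be their Parikh image. Then $u(t)=\lambda v(t)$. Every $s\in U$ has at least $\lambda v(s)$ occurrences of date less than $\lambda$, and at most $\lambda v(s)+1$ of date at most $\lambda$. Hence $u=\lambda v+e$, where the entries of $e$ lie in $[0,1]$ and $\supp{e}\subseteq U\setminus\{t\}$. The current marking is
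\[
L+Au\ =\ (1-\lambda)L+\lambda L'+Ae .
\]
Since all entries of $A$ are at least $-w$, it has at least $wm-w(m-1)=w$ tokens on every input place of $t$. So $t$ can fire.
\end{proof}

\section{The cut-off problem for Petri nets}\label{sec:general}

Fix a system $(\net,M,M')$ and put $\Delta=M'-M$. The marking equation of a run $nM\xrightarrow{\rho}nM'$ then reads $A\vec\rho=n\Delta$.

\subsection{Characterizing cut-offs}

\begin{defi}\label{def:stable}
A transition $t\in U$ \emph{passes in} $U\subseteq T$ if it satisfies the following three tests.
\begin{description}
\item[(T1)] $t$ occurs in a chain from $M$ that belongs to $U^*$.
\item[(T2)] In the reverse net, $t$ occurs in a chain from $M'$ that belongs to $U^*$.
\item[(T3)] There are an integer $k\ge1$ and $x\in\N^T$ with $Ax=k\Delta$ and $t\in\supp{x}\subseteq U$.
\end{description}
The set $U$ is \emph{stable} if all of its transitions pass in $U$.
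\end{defi}

\begin{thm}\label{thm:char}
The system admits a cut-off if and only if there are a stable set $U$ and a vector $y\in\Z^T$ with $Ay=\Delta$ and $\supp{y}\subseteq U$.
\end{thm}

\begin{proof}
($\Rightarrow$): Let $U$ be the set of all transitions that occur in some run $nM\xrightarrow{\rho}nM'$ with $n\ge1$. A transition of such a run passes in $U$: the three tests are witnessed by $\rho$, by $\rho$ read backwards, and by the pair $(n,\vec\rho)$. So $U$ is stable. Since there is a cut-off, there are runs $nM\xrightarrow{\rho}nM'$ and $(n+1)M\xrightarrow{\pi}(n+1)M'$ for some $n\ge1$. Take $y=\vec\pi-\vec\rho$.

\medskip\noindent
($\Leftarrow$): If $U$ is empty, then $M=M'$ and $0$ is a cut-off. Otherwise let $m=|U|$ and $c=wm(w+1)^m$. Adding up one witness of (T3) for each $t\in U$ gives $k\ge1$ and $x\in\N^T$ with $Ax=k\Delta$ and $\supp{x}=U$. We claim that
\begin{equation}\label{eq:B}
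B\ =\ k\,\bigl(2c+k\norm{y}\bigr)
\end{equation}
is a cut-off. Let $n\ge B$.

\smallskip\noindent\textbf{Choosing the firings.}
Write $n=qk+r$ with $0\le r<k$, so that $q\ge 2c+k\norm{y}$, and put
\[
z=qx+ry .
\]
Then $Az=n\Delta$ and $\supp{z}\subseteq U$. Moreover, $z(t)\ge q-k\norm{y}\ge2c$ for all $t\in U$.

\smallskip\noindent\textbf{Ordering the firings.}
We have $n\ge c$. By (T1) and (T2), the Filling Lemma applies to $M$ in $\net$ and to $M'$ in the reverse net. It gives runs of $\net$
\[
nM\xrightarrow{\sigma}L\qquad\text{and}\qquad L'\xrightarrow{\tau}nM',
\]
where $\sigma,\tau\in U^*$, $\norm{\vec\sigma},\norm{\vec\tau}\le c$, and both $L$ and $L'$ have at least $wm$ tokens on every place of $\pre{U}\cup\post{U}$. So $v=z-\vec\sigma-\vec\tau$ lies in $\N^T$, its support is contained in $U$, and
\[
L+Av\ =\ nM+Az-A\vec\tau\ =\ nM'-A\vec\tau\ =\ L' .
\]
The Interleaving Lemma gives $L\xrightarrow{*}L'$, and therefore $nM\xrightarrow{*}nM'$.
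\end{proof}

\begin{exa}
The running example of~\cite{BER23} has $M=\init$, $M'=\fin$ and the transitions
\[
t_1\colon 2\,\init\to 2\,p,\qquad t_2\colon \init+p\to2\,\fin,\qquad t_3\colon \init+\fin\to2\,\fin .
\]
The set of all three is stable, as shown by the chain $t_1t_2t_3$, the chain $t_3t_2t_1$ of the reverse net, and $k=5$, $x=(1,2,1)$. Since $y=(0,0,1)$ solves $Ay=\Delta$, there is a cut-off. If $t_3$ is removed from the net, then $\{t_1,t_2\}$ is still stable. But the equation for $\fin$ becomes $2y(t_2)=1$, so there is no cut-off.
\end{exa}

\begin{rem}
In a \emph{continuous run}, each firing has a rational factor in $(0,1]$ that multiplies what it consumes and produces. The characterization in~\cite[Theorem~5.1]{BER23} is Theorem~\ref{thm:char} with the stable set replaced by the set of transitions of a continuous run from $M$ to $M'$. We do not need that version, but it follows at once. Clearing denominators turns a continuous run into a run from some $nM$ to $nM'$, whose transitions form a stable set by the argument for ($\Rightarrow$). Conversely, the run built for ($\Leftarrow$) uses exactly the transitions of $U$, and dividing it by $n$ gives a continuous run.
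\end{rem}

\subsection{The algorithm}\label{sec:algo}

\begin{lem}\label{lem:tests}
Given $t\in U\subseteq T$, one can decide in polynomial time whether $t$ passes in $U$, and if so compute a witness $(k,x)$ of \textup{(T3)}.
\end{lem}

\begin{proof}
For (T1), start with the empty chain and append unused transitions of $U$ for as long as this is possible while keeping a chain. The result contains every transition of every chain from $M$ in $U^*$, since the first missing transition of such a chain could still be appended. Test (T2) is the same in the reverse net. For (T3), apply (LP) to the system
\[
Ax=k\Delta,\quad k\ge1,\quad x\ge0,\quad x(t)\ge1,\quad x(s)=0\ \text{ for } s\notin U
\]
in the unknowns $k$ and $x$. Multiplying a rational solution by the product of its denominators gives an integer solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has two steps.
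\begin{enumerate}
\item Start with $U=T$. While some $t\in U$ does not pass in $U$, remove $t$ from $U$.
\item Accept if and only if $Ay=\Delta$ has a solution $y\in\Z^T$ with $y(s)=0$ for all $s\notin U$.
\end{enumerate}
There are at most $|T|$ removals, so the running time is polynomial by Lemma~\ref{lem:tests} and (Z).

The first step ends with a stable set. A transition that passes in a set also passes in every larger set. So as long as $U$ contains a given stable set, no transition of that set can be removed. Hence the final $U$ contains every stable set, and by Theorem~\ref{thm:char} the algorithm accepts exactly when there is a cut-off.

Suppose that it accepts. If $U$ is empty, output $0$. Otherwise, Lemma~\ref{lem:tests} and (Z) provide $k$ and $y$ in polynomial time, and $c=wm(w+1)^m$ can be computed in polynomial time because $m\le|T|$. Output the cut-off~\eqref{eq:B}, which has polynomially many bits. The statement for protocols follows from the translation in Section~\ref{sec:prelim}.
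\end{proof}

\subsection{\textsf{P}-hardness}

For completeness we include the lower bound. The reduction is that of~\cite{BER23}, with path systems in place of circuits.

\begin{cor}
For both Petri nets and rendez-vous protocols, deciding the existence of a cut-off is \textsf{P}-complete.
\end{cor}

\begin{proof}
It remains to prove hardness for protocols. A \emph{path system} consists of a finite set $X$, a source $s\in X$, a goal $g\in X$ and a set $R\subseteq X^3$. The \emph{derivable} elements form the least set that contains $s$ and contains $r$ whenever it contains $p$ and $q$ for some $(p,q,r)\in R$. Deciding whether $g$ is derivable is \textsf{P}-complete under logspace reductions~\cite{Coo74}. (The original problem has several sources $p$ and goals $q$. It reduces to this one by adding fresh elements $s,g$ and triples $(s,s,p)$ and $(q,q,g)$.)

Build a protocol with states $X$, $\init=s$ and $\fin=g$. Each triple $a=(p,q,r)\in R$ is a message, with rules $(p,!a,r)$ and $(q,?a,r)$. One more message $d$ has the rules $(g,!d,g)$ and $(p,?d,g)$ for all $p\in X$. This construction takes logarithmic space.

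By induction on the number of steps, agents that start in $s$ only ever occupy derivable states. So if there is a cut-off, then $g$ is derivable. Conversely, for every derivable state, some population starting in $s$ can bring an agent to that state. Indeed, for a triple $a=(p,q,r)$, let two disjoint groups bring agents to $p$ and to $q$, and then use the message $a$. If $B$ agents suffice to reach $g$ in this way, then so do any $n\ge B$ agents, and the agent in $g$ can fetch all the others with the message $d$. So if $g$ is derivable, then there is a cut-off.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have given an elementary proof that cut-offs of Petri nets, and so of leaderless rendez-vous protocols, can be detected and computed in polynomial time. The reason is that, on a stable set, every solution of the marking equation with large enough $n$ and large enough entries is the Parikh image of a run. Once this is known, the problem is one of linear arithmetic. It would be interesting to see which other questions about large populations can be handled by choosing the firings first and ordering them afterwards.

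\begin{thebibliography}{BFHH17}

\bibitem[AHPZ25]{AHPZ25}
S.~Almagor, I.~Hasson, M.~Pilipczuk, and M.~Zaslavski.
Box-reachability in vector addition systems.
arXiv:2508.12853, 2025.

\bibitem[BER23]{BER23}
A.~R. Balasubramanian, J.~Esparza, and M.~Raskin.
Finding cut-offs in leaderless rendez-vous protocols is easy.
\emph{Logical Methods in Computer Science}, 19(4):2:1--2:44, 2023.
Conference version in FoSSaCS 2021. arXiv:2010.09471.

\bibitem[BFHH17]{BFHH17}
M.~Blondin, A.~Finkel, C.~Haase, and S.~Haddad.
The logical view on continuous Petri nets.
\emph{ACM Transactions on Computational Logic}, 18(3), 2017.

\bibitem[BMO22]{BMO22}
M.~Blondin, F.~Mazowiecki, and P.~Offtermatt.
The complexity of soundness in workflow nets.
In \emph{LICS}, 2022. arXiv:2201.05588.

\bibitem[BY82]{BY82}
M.~L. Balinski and H.~P. Young.
\emph{Fair Representation: Meeting the Ideal of One Man, One Vote}.
Yale University Press, 1982.

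\bibitem[Coo74]{Coo74}
S.~A. Cook.
An observation on time-storage trade off.
\emph{Journal of Computer and System Sciences}, 9(3):308--316, 1974.

\bibitem[FH15]{FH15}
E.~Fraca and S.~Haddad.
Complexity analysis of continuous Petri nets.
\emph{Fundamenta Informaticae}, 137(1):1--28, 2015.

\bibitem[GS92]{GS92}
S.~M. German and A.~P. Sistla.
Reasoning about systems with many processes.
\emph{Journal of the ACM}, 39(3):675--735, 1992.

\bibitem[HS20]{HS20}
F.~Horn and A.~Sangnier.
Deciding the existence of cut-off in parameterized rendez-vous networks.
In \emph{CONCUR}, 2020. arXiv:2007.05789.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\emph{SIAM Journal on Computing}, 8(4):499--507, 1979.

\bibitem[Kha79]{Kha79}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady}, 20:191--194, 1979.

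\bibitem[Kos82]{Kos82}
S.~R. Kosaraju.
Decidability of reachability in vector addition systems.
In \emph{STOC}, pages 267--281, 1982.

\bibitem[Ler22]{Ler22}
J.~Leroux.
Compiling Petri net mutual reachability in Presburger.
arXiv:2210.09931, 2022.

\bibitem[RS26]{RS26}
J.~Roupin and A.~Sangnier.
Safety analysis of parameterized networks with shared counters.
arXiv:2611.18175, 2026.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
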